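\documentclass[11pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{Definition}{Definition}
\theoremstyle{plain}
\newtheorem{Proposition}[Definition]{Proposition}
\newtheorem{Lemma}[Definition]{Lemma}
\newtheorem{Corollary}[Definition]{Corollary}

\def\cD{{\mathcal D}}
\def\cH{{\mathcal H}}
\def\cK{{\mathcal K}}
\def\cL{{\mathcal L}}
\def\cP{{\mathcal P}}
\def\cR{{\mathcal R}}
\def\bR{{\mathbb R}}
\def\bT{{\mathbb T}}
\def\eps{\varepsilon}

\begin{document}
\title{Exact covariant realisations of the full spacetime uncertainty relations for Friedmann flat cosmologies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Tomassini and Viaggiu proposed spacetime uncertainty relations (STUR) for flat Friedmann backgrounds which bound the volume of a localisation region from below. Their coordinate operators satisfy only a weakened form of these relations, in which the volume bound is lost. We realise the full STUR, with the original constants, on every non contracting flat Friedmann background. The coordinates are essentially selfadjoint on a common invariant domain, transform like the classical proper coordinates under the Euclidean isometries, and have a classical limit. The realisation is exact: every solution of the STUR compatible with the background is a limit of uncertainties of states. It follows that the maximal Hubble rate predicted in the presence of a particle horizon is optimal. Finally, for a Minkowski background we obtain an exact realisation covariant under the whole Poincar\'e group.
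\end{abstract}

\section{Introduction}

Localising an event takes energy, and enough energy in a small region hides that region behind a horizon. Doplicher, Fredenhagen and Roberts (DFR) made this remark the basis of a programme in two steps \cite{DFR}. First one derives uncertainty relations among the coordinates of an event. Then one looks for selfadjoint operators, covariant under the isometries of the background, which obey these relations in every state. They carried out both steps for Minkowski spacetime, treating gravity in the linear approximation (see \cite{BDMP} for a review).

Tomassini and Viaggiu replaced that approximation by a Penrose type inequality. They obtained stronger STUR, first for Minkowski spacetime \cite{TV1} and then for flat Friedmann cosmologies \cite{TV2} (see also \cite{Tom}). The new relations imply a minimal three-volume and, when a particle horizon is present, a maximal Hubble rate. The second step, however, remained incomplete. It is left open in \cite{TV1}, while the operators of \cite{TV2} realise a weakening of the STUR from which the volume has been removed. The cosmological bounds of \cite{TV2} are derived under the hypothesis that a model of the full relations exists. Other non commutative spacetimes have since been built from different principles, for instance in \cite{BM,Much,FMP}. To our knowledge no covariant model has been shown to satisfy the full STUR, even in the flat case.

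In this paper we construct such models. We also prove a converse: the models impose no restriction on the uncertainties beyond the STUR. The relations themselves are our input, and we add nothing to the physical arguments which motivate them.

Several ingredients have a history. Coordinates given by generators of a pseudo-orthogonal group go back to Snyder \cite{Sny}. Bander \cite{Ban} used Lorentz boosts as space coordinates and bounded the sum of their squares from below. We need instead a bound on the \emph{product} of any two uncertainties, stable under the addition of further operators. Its mechanism resembles the confinement by the region $|xy|\le1$ studied by Simon \cite{Sim}. That a bounded momentum space produces a minimal uncertainty is familiar from \cite{KMM}. To get the exact constant in all directions at once we integrate a one dimensional inequality along the great circles of a hemisphere, as in Croke's eigenvalue estimate \cite{Cro}. Covariance is obtained by a direct integral over the group, as in \cite{DGP,DP,TV2}.

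In Section 2 we recall the STUR and explain why the earlier models violate them. In Section 3 we show that they define a convex set. Section 4 contains the main result, and Section 5 its consequences for big bang cosmologies. Section 6 treats de Sitter and Minkowski backgrounds. The operator estimates are proved in the Appendix.

\section{Preliminaries}

\subsection{Backgrounds, states and uncertainty relations}

We set $c=1$ and write $\lambda$ for the Planck length. A \emph{background} is $M=I\times\bR^3$, with $I$ an open interval and metric $-dt^2+a(t)^2dx^2$, where $a$ is smooth and positive and $H=\dot a/a\ge0$. Nothing is assumed at the ends of $I$, so a big bang is allowed. The proper coordinates are $\eta_0=t$ and $\eta_i=a(t)x_i$. An element $(Q,b)$ of the group of isometries $G=O(3)\ltimes\bR^3$ acts on them by
\begin{equation}\label{action}
t\mapsto t,\qquad \eta_i\mapsto \sum_kQ_{ik}\eta_k+a(t)b_i .
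\end{equation}

Suppose now that the $\eta_\mu$ are selfadjoint operators and that the spectral measure of $t$ is carried by $I$. By a \emph{state} $\omega$ we mean any density matrix for which the $\omega(\eta_\mu^2)$ and $\omega(H)=\omega(H(t))$ are finite. With $\Delta_\omega$ the standard deviation, put
\begin{gather*}
d_\mu=\Delta_\omega\eta_\mu/\lambda,\qquad h=\lambda\,\omega(H),\\
A=d_1d_2+d_1d_3+d_2d_3,\qquad V=d_1d_2d_3 .
\end{gather*}
We call $(d_0,d_1,d_2,d_3,h)$ the \emph{data} of $\omega$. The STUR of \cite[Section 4]{TV2}, multiplied by $12$, read
\begin{gather}
\sqrt{3A}+hA\ \ge\ 6\,\frac AV=6\Big(\frac1{d_1}+\frac1{d_2}+\frac1{d_3}\Big),\label{S}\\
d_0\big(\sqrt{3A}+hA\big)\ \ge\ 6.\label{T}
\end{gather}
For $h=0$ they become
\begin{equation}\label{mink}
V^2\ge12A,\qquad d_0^2A\ge12,
\end{equation}
which are the relations of \cite{TV1} up to the normalisation of $\lambda$.

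A \emph{solution} is a quintuple with $d_\mu>0$ and $h\ge0$ satisfying \eqref{S} and \eqref{T}. It is \emph{strict} if both inequalities are strict. A quintuple is \emph{compatible} with the background if some probability measure $\nu$ on $I$ has standard deviation $\lambda d_0$ and satisfies $\lambda\int H\,d\nu=h$. The data of any state are compatible, since we may take for $\nu$ the distribution of $t$.

\subsection{The earlier models}

The relations realised in \cite[Section 7]{TV2} are
\begin{equation}\label{weak}
A\big(\sqrt3+h\sqrt A\big)\ge6,\qquad d_0(d_1+d_2+d_3)\big(\sqrt3+h\sqrt A\big)\ge6 .
\end{equation}
The model built there does violate \eqref{S}. Its space coordinates are $\sum_kR_{ik}\tilde\eta_k$, where $R\in SO(3)$ is a central variable and $\tilde\eta_3=i\partial_{\xi_5}$ acts on a variable which the other operators do not involve. Take product vectors in which $\tilde\eta_3$ concentrates at $0$ and $R$ at the identity. Then $d_3\to0$ while $d_1,d_2,h$ stay bounded, so \eqref{S} fails and $V\to0$.

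The same happens in the DFR model. Concentrate the central commutators near a value for which $(q_0,q_3)$ and $(q_1,q_2)$ are independent canonical pairs, and squeeze $q_3$ at the expense of $q_0$.

In one fixed frame, six large constant commutators would give \eqref{mink}. The difficulty is covariance: an antisymmetric $3\times3$ matrix has a kernel, and some rotated coordinate then commutes with the other two. We shall therefore use commutators which are not central.

\section{STUR in Friedmann flat spacetimes: convexity}

The following lemma reduces the STUR for a direct integral to the STUR for its fibres, and controls changes of frame.

\begin{Lemma}\label{convex}
\begin{itemize}
\item[i)] Increasing any entry of a solution gives a solution.
\item[ii)] The set $\cR$ of points $(d_0^2,d_1^2,d_2^2,d_3^2,h)$ given by solutions is closed and convex.
\item[iii)] Let $(d_0,\dots,d_3,h)$ be a solution and $D=\mathrm{diag}(d_1,d_2,d_3)$. If a real $3\times3$ matrix $S$ with columns $s_i$ satisfies $S^TS\ge1$, then $(d_0,|Ds_1|,|Ds_2|,|Ds_3|,h)$ is a solution.
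\item[iv)] If $d_id_k\ge\ell^2\ge6$ for $1\le i<k\le3$, then \eqref{S} holds for all $h\ge0$. If also $\ell d_0\ge2$, so does \eqref{T}.
\end{itemize}
\end{Lemma}

\begin{proof}
Item i) is clear from \eqref{S} and \eqref{T}. These also keep the $d_\mu$ away from zero on bounded subsets of $\cR$, so $\cR$ is closed.

To prove convexity, write the conditions on a solution as $h\ge\max\{0,\Phi_1,\Phi_2\}$, where
\[
\Phi_1=\frac6V-\sqrt{\frac3A},\qquad \Phi_2=\frac6{d_0A}-\sqrt{\frac3A}.
\]
Differentiate at $s=0$ along the line $d_\mu^2(1+s\sigma_\mu)$. With the weights $w_{ik}=d_id_k/A$, which add up to one,
\[
p:=\frac{A'}A=\frac12\sum_{i<k}w_{ik}(\sigma_i+\sigma_k),\qquad
r:=-\frac{A''}A=\frac14\sum_{i<k}w_{ik}(\sigma_i-\sigma_k)^2 .
\]
By Jensen's inequality,
\[
p^2+r\le\frac12\sum_{i<k}w_{ik}(\sigma_i^2+\sigma_k^2)\le\frac12(\sigma_1^2+\sigma_2^2+\sigma_3^2)=(\log V^{-1})''.
\]
Moreover $(\log (d_0A)^{-1})''=\frac12\sigma_0^2+p^2+r$. Since $f''\ge f(\log f)''$ for positive $f$, both $f=1/V$ and $f=1/(d_0A)$ satisfy $f''\ge(p^2+r)f$. On the other hand
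\[
(A^{-1/2})''=\big(\tfrac34p^2+\tfrac12r\big)A^{-1/2}\le(p^2+r)A^{-1/2}.
\]
Hence $\Phi_k''\ge(p^2+r)\Phi_k$, and the Hessian of $\Phi_k$ in the variables $d_\mu^2$ is non negative wherever $\Phi_k>0$. Thus $\varphi\circ\Phi_k$ is convex for every smooth, convex, non decreasing $\varphi$ vanishing on $(-\infty,0]$. Letting $\varphi(y)\to\max\{0,y\}$, we find that $\max\{0,\Phi_k\}$ is convex. This proves ii).

For iii), the numbers $|Ds_i|^2$ are the diagonal entries of $S^TD^2S$. This matrix has the same eigenvalues as $DSS^TD\ge D^2$, so its ordered eigenvalues dominate the ordered $d_i^2$. The diagonal of a symmetric matrix is a convex combination of permutations of its eigenvalues (Schur's theorem). As $\cR$ is symmetric in the three space entries, i) and ii) give the claim.

For iv), note that $Vd_1=(d_1d_2)(d_1d_3)\ge\ell^4$, and likewise for $d_2,d_3$. So $A/V^2=\sum_i(Vd_i)^{-1}\le3/\ell^4\le1/12$. Finally $d_0\sqrt{3A}\ge3\ell d_0$.
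\end{proof}

\section{Exact models of quantum expanding spacetimes}

Items 1)--3) below are a precise form of the three requirements listed in \cite[Section 7]{TV2}. Item 4) is additional.

\begin{Definition}\label{def}
A \emph{covariant realisation} of the STUR on $M$ assigns to each $\lambda>0$ a separable Hilbert space $\cH_\lambda$, a dense subspace $\cD_\lambda$ and essentially selfadjoint operators $\eta_\mu\colon\cD_\lambda\to\cD_\lambda$, with the spectral measure of $t=\eta_0$ carried by $I$, such that:
\begin{itemize}
\item[1)] the data of every state satisfy \eqref{S} and \eqref{T};
\item[2)] there is a strongly continuous unitary representation $U$ of $G$, preserving $\cD_\lambda$, for which $\eta_\mu\mapsto U(Q,b)^{-1}\eta_\mu U(Q,b)$ is the map \eqref{action};
\item[3)] the $\cH_\lambda$ are subspaces of one Hilbert space, and as $\lambda\to0$ their projections converge strongly to the projection onto a subspace $L^2(M\times Y)$, with $Y$ a manifold. Each $\psi\in C_c^\infty(M\times Y)$ lies in $\cD_\lambda$ for small $\lambda$. For every non commutative polynomial $P$, the vector $P(\eta)\psi$ converges to $\psi$ times the same polynomial in the classical proper coordinates.
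\end{itemize}
The realisation is \emph{exact} if in addition:
\begin{itemize}
\item[4)] every solution compatible with the background is a limit of data of vector states in $\cD_\lambda$.
\end{itemize}
\end{Definition}

We first describe the building block. Let $n=3$ or $4$ and consider the compact manifold
\[
F=\bT\times S^7\times S^{n-1}\ni(\theta,z,\xi),\qquad\bT=\bR/2\pi\mathbb Z,
\]
with its normalised measure. Choose real antisymmetric $8\times8$ matrices $J(w)$, linear in $w\in\bR^n$, with $J(w)^2=-|w|^2$. Left multiplication by imaginary octonions will do. Define vector fields on the two spheres, and corresponding symmetric operators, by
\begin{align*}
\cL_w(z)&=J(w)z, & L(w)&=-i\cL_w,\\
\cK_u(\xi)&=u-(u\cdot\xi)\xi, & K(u)&=-i\big(\cK_u-\tfrac{n-1}2\,u\cdot\xi\big).
\end{align*}
The flow of $\cL_w$ consists of rotations and runs along great circles with speed $|w|$. The $K(u)$ are the boost generators of $SO(n,1)$ acting on half densities on $S^{n-1}$. Given a real $n\times n$ matrix $D$, a number $N>0$ and a smooth function $\chi\ge0$ on $S^7$, set
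\begin{equation}\label{block}
X(u)=L(Du)+NB\,K(u),\qquad B=\chi(z)-\partial_\theta^2 .
\end{equation}
Let $z_0$ be the first coordinate of $z$. For $0<\eps<1/2$ we fix a smooth $\chi_\eps\ge0$ which equals $1$ for $z_0\le0$ and $0$ for $z_0\ge\eps$.

With $\chi=\chi_\eps$ and $N$ large, every state faces an alternative. If the mean of $B$ is very small, the state lives essentially on a hemisphere. Its uncertainty in each direction $u$ is then at least about $|Du|$, and this value can be approached. Otherwise the second term of \eqref{block} makes all products of two uncertainties large. So one block realises one solution of the STUR and violates them nowhere, and it remains to add up enough blocks.

\begin{Proposition}\label{main}
Every background admits an exact covariant realisation of the STUR \eqref{S}, \eqref{T}, with $\mathrm{sp}(t)=\overline I$ and $\mathrm{sp}(\eta_i)=\bR$.
\end{Proposition}

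\begin{proof}
\emph{Construction.} Take $n=3$. A \emph{label} is a list $j=(\gamma,\delta_1,\delta_2,\delta_3,\hat h,\eps)$ with the following properties:
\begin{itemize}
\item $\gamma$ is a polynomial with rational coefficients, $\gamma(0)=0$ and $\gamma_*:=\min_{[-1,1]}\gamma'>0$;
\item $\delta_i>0$, $\hat h\ge0$ and $\eps\in(0,1/2)$ are rational;
\item if $\delta_0$ is the standard deviation of $\gamma(\cos\theta)$ for uniform $\theta$, then $(1-2\eps)(\delta_0,\delta_1,\delta_2,\delta_3,\hat h)$ is a solution.
\end{itemize}
There are countably many labels, and they depend neither on $\lambda$ nor on the background. Let $X_j(u)$ be the operator \eqref{block} with
\[
D=\mathrm{diag}(\delta_1,\delta_2,\delta_3),\qquad\chi=\chi_\eps,\qquad N=\frac1{m_0}\max\Big\{10,\frac{2304}{\gamma_*}\Big\},\qquad m_0=\frac{\eps^4}9 .
\]
Let $I_j$ be the open set of those $\tau\in I$ for which $\tau+\lambda\gamma([-1,1])\subset I$ and, in case $\hat h>0$,
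\begin{equation}\label{hubble}
\lambda\int_0^{2\pi}H\big(\tau+\lambda\gamma(\cos\theta)\big)\frac{d\theta}{2\pi}>\hat h .
\end{equation}
Let $Z$ be the disjoint union of the manifolds $I_j\times G$. Its points are written $(j,\tau,R,x)$, and it carries the product of Lebesgue and Haar measure. Put $\cH_\lambda=L^2(Z\times F)$, $\cD_\lambda=C_c^\infty(Z\times F)$ and
\begin{equation}\label{model}
t=\tau+\lambda\gamma(\cos\theta),\qquad \eta_i=\lambda X_j(r_i)+a(t)\,x_i ,
\end{equation}
where $r_i$ is the $i$-th row of $R$. These are differential operators with smooth coefficients, so they preserve $\cD_\lambda$. They are essentially selfadjoint there by Lemmas \ref{esa} and \ref{integral}. In each fibre the term $a(t)x_i$ is a function of $\theta$ alone, so it is one of the perturbations allowed in the Appendix.

\emph{Covariance.} Let $U$ be the left regular representation in the variable $(R,x)\in G$. Conjugation by $U(Q,b)$ replaces $(R,x)$ by $(QR,Qx+b)$ in \eqref{model}. As $X_j$ is linear in its argument, this is \eqref{action}.

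\emph{The STUR in a fibre.} Fix a point of $Z$ and a unit vector $\psi\in L^2(F)$ in the domain of the closures of the fibre operators. Let $(d_0,\dots,d_3,h)$ be its data. By Lemma \ref{area} the number $m=(\psi,\chi\psi)+\|\partial_\theta\psi\|^2$ is finite.

Suppose first that $m\le m_0$, and put $\kappa=1-2\eps$. Lemma \ref{hemi} gives $d_i\ge\kappa|Dr_i|$. By Lemma \ref{circle} the probability density of $\theta$ is everywhere at least $1-2\pi\eps^2/3\ge\kappa$. Hence every non negative function of $t$ has mean at least $\kappa$ times its mean for uniform $\theta$. Applied to $H(t)$ and to the squared deviation of $t$, this gives $h\ge\kappa\hat h$ and $d_0\ge\sqrt\kappa\,\delta_0\ge\kappa\delta_0$. The data are then a solution, by the last property of a label and by Lemma \ref{convex} i), iii) with $S=R^T$.

Suppose instead that $m>m_0$, and put $\ell=Nm/4$. Then $\ell\ge10/4>\sqrt6$, and Lemma \ref{area} gives $d_id_k\ge\ell^2$ for $1\le i<k\le3$. A variance is half the mean squared difference of two independent copies, so $d_0\ge\gamma_*\Delta(\cos\theta)$. By Lemma \ref{circle},
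\[
\ell d_0\ge\frac{N\gamma_*}{576}\,\frac m{1+m}\ge\frac{N\gamma_*m_0}{1152}\ge2 .
\]
The data are a solution by Lemma \ref{convex} iv).

\emph{The STUR in any state.} A state $\omega$ is a countable mixture of vectors in the domain of the four closed coordinates. By Lemma \ref{integral}, its first and second moments and $\omega(H)$ are averages, with respect to one probability measure, of those of fibre vectors as above. The average of the corresponding points of $\cR$ lies in $\cR$ by Lemma \ref{convex} ii). The variances of $\omega$ are at least the averaged variances, so Lemma \ref{convex} i) proves 1).

\emph{Exactness.} Let $(d_0,\dots,d_3,h)$ be a solution, compatible with the background through a measure $\nu$. After an arbitrarily small increase of $d_1,d_2,d_3$ we may assume that it is strict. Strictness survives all the small changes which follow.

Conditioning $\nu$ on a large compact subinterval of $I$ changes $d_0$ and $h$ as little as we wish. A compactly supported measure is the law of $g(\cos\theta)$, with $\theta$ uniform and $g\colon[-1,1]\to I$ non decreasing. The Bernstein polynomials of $g$ are non decreasing, stay between $g(-1)$ and $g(1)$, and converge to $g$ almost everywhere. Add a small increasing linear function to one of them and perturb its coefficients. By bounded convergence we obtain $\tau\in I$ and $\gamma$ as in a label, such that $\tau+\lambda\gamma([-1,1])\subset I$, while $\delta_0$ and the left hand side of \eqref{hubble} are as close as we wish to $d_0$ and $h$.

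Now choose rational $\delta_i$ close to $d_i$, and a rational $\hat h$ close to $h$ which either vanishes or satisfies \eqref{hubble}. For all small rational $\eps$ the list $j=(\gamma,\delta_1,\delta_2,\delta_3,\hat h,\eps)$ is a label and $\tau\in I_j$. In the fibre over $(j,\tau,1,0)$ take the vector $\phi_\eps$ of Lemma \ref{trial}. It has uniform $\theta$, and $\Delta\eta_i/\lambda\to\delta_i$ as $\eps\to0$. Having fixed $\eps$, multiply $\phi_\eps$ by a normalised function in $C_c^\infty(Z)$ supported near that point. The moments of the fibre operators in $\phi_\eps$ are continuous on $Z$, so the data of this vector approximate the given ones. This proves 4).

\emph{Classical limit.} Every $\cH_\lambda$ is a subspace of the space obtained by replacing each $I_j$ with $I$. If $\hat h=0$, a given compact subset of $I$ lies in $I_j$ for small $\lambda$. If $\hat h>0$, a given $\tau$ lies outside $I_j$ for small $\lambda$. By dominated convergence the projections tend strongly to the one onto $L^2(M\times Y)$, where $M$ has coordinates $(\tau,x)$ and $Y=\{j:\hat h=0\}\times O(3)\times F$. On compact sets the coefficients in \eqref{model} are smooth in $\lambda$ down to $\lambda=0$, where the operators become $\tau$ and $a(\tau)x_i$. This proves 3).

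\emph{Spectra.} Each $\tau\in I$ belongs to some $I_j$: take $\gamma$ small, $\hat h=0$ and the $\delta_i$ large. So $t$ is multiplication by a continuous function with range $I$. Next fix such $j,\tau$, take $R=1$, and let $y\in\bR$. In the fibre, $a(t)$ is bounded and has a bounded inverse. The selfadjoint operator $a(t)^{-1/2}\big(\lambda\overline{X_j(e_i)}-y\big)a(t)^{-1/2}$ has some spectral value $-x_i$. For this $x_i$, the number $y$ is in the spectrum of the fibre of $\eta_i$. That fibre has smooth approximate eigenvectors, and spreading them over small neighbourhoods in $Z$ gives $y\in\mathrm{sp}(\eta_i)$.
\end{proof}

In \cite{TV2} translations act by $\eta_i\mapsto\eta_i+b_i$, which differs from \eqref{action} when $a$ is not constant. The proof above never uses the relation between $a$ and $H$. Replacing $a(t)$ by $1$ in \eqref{model}, while keeping $H$ in \eqref{hubble}, therefore gives an exact realisation with that transformation law as well.

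\section{Big bang cosmologies: optimal bounds}

Let $a(t)=t^\alpha$ on $I=(0,\infty)$, with $0<\alpha<1$. Following \cite[Section 5.2]{TV2}, call a state \emph{physical} if it fits inside the particle horizon, in the sense that $hd_i\le\alpha/(1-\alpha)$ for $i=1,2,3$. The upper bound in \eqref{hmax} below was derived there, assuming that a model of the full STUR exists. We can now remove the assumption and show that the bound is optimal.

\begin{Corollary}
In the models of Proposition \ref{main} every state satisfies
\begin{equation}\label{volume}
V^{2/3}+hV\ge6 .
\end{equation}
For $a(t)=t^\alpha$ physical states exist, and
\begin{equation}\label{hmax}
\sup_{\omega\ \mathrm{physical}}\omega(H)=\frac{\alpha}{\sqrt6\,(1-\alpha)^{3/2}\,\lambda}.
\end{equation}
\end{Corollary}

\begin{proof}
Since $A\ge3V^{2/3}$, relation \eqref{S} gives $h\ge6/V-\sqrt{3/A}\ge6/V-V^{-1/3}$, which is \eqref{volume}. When $d_1=d_2=d_3$, \eqref{volume} is equivalent to \eqref{S}.

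Put $k=\alpha/(1-\alpha)$. A physical state has $V\le(k/h)^3$, so $h^2\le h_*^2:=k^2(1+k)/6$. The right hand side of \eqref{hmax} is $h_*/\lambda$.

Conversely, let $0<h<h_*$. There is $\ell<k/h$ with $\ell^2+h\ell^3\ge6$, and we take $d_i=\ell$. Let $\nu$ give weight $1/2$ to each of two times. Send one of them to infinity and adjust the other so that $\lambda\int H\,d\nu=h$. Then $d_0\to\infty$, so \eqref{T} eventually holds and we have a compatible solution. By exactness it is a limit of data of states. These states are eventually physical, because $h\ell<k$.
\end{proof}

\section{Backgrounds with larger isometry groups}

\subsection{De Sitter spacetime}

Let $I=\bR$ and $a(t)=e^{Ht}$ with $H>0$ constant. The flat chart has the further isometries $(t,x)\mapsto(t+s,e^{-Hs}x)$, which shift $t$ and fix the $\eta_i$. Here each $I_j$ is either $\bR$ or empty. Hence
\[
(W(s)\psi)(j,\tau,R,x)=e^{3Hs/2}\,\psi(j,\tau-s,R,e^{Hs}x)
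\]
defines a strongly continuous unitary group preserving $\cD_\lambda$. From \eqref{model} we get $W(s)^{-1}tW(s)=t+s$ and $W(s)^{-1}\eta_iW(s)=\eta_i$. Also $W(s)U(Q,b)W(s)^{-1}=U(Q,e^{-Hs}b)$. So the model is covariant under the seven dimensional isometry group of the flat chart. The flows of the other three Killing fields of de Sitter spacetime leave this chart, and we do not implement them.

\subsection{Minkowski spacetime}

For $H=0$ boosts mix time and space, and we treat the four coordinates alike. Let $\cP=O(1,3)\ltimes\bR^4$.

\begin{Proposition}\label{poincare}
There are operators $q_0,\dots,q_3$, essentially selfadjoint on a common invariant domain $\cD$, and a strongly continuous unitary representation $U$ of $\cP$ preserving $\cD$, such that:
\begin{itemize}
\item[1)] every state satisfies \eqref{mink}, with $d_\mu=\Delta_\omega q_\mu/\lambda$;
\item[2)] $U(\Lambda,b)^{-1}q\,U(\Lambda,b)=\Lambda q+b$;
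\item[3)] as $\lambda\to0$, polynomials in the $q_\mu$ converge on $\cD$ to the same polynomials in commuting coordinates on Minkowski spacetime;
\item[4)] every strict solution of \eqref{mink} is attained by a vector in $\cD$.
\end{itemize}
In particular the infimum of $\Delta_\omega q_1\Delta_\omega q_2\Delta_\omega q_3$ is $6^{3/2}\lambda^3$.
\end{Proposition}

\begin{proof}
Take $n=4$ and restrict \eqref{block} to functions independent of $\theta$, so that $B=\chi$. A label is now a rational list $j=(\delta_0,\dots,\delta_3,\eps)$, with $0<\eps<1/2$, such that $(1-2\eps)(\delta_0,\dots,\delta_3,0)$ is a solution. Define $X_j$ by $D=\mathrm{diag}(\delta_0,\dots,\delta_3)$, $\chi=\chi_\eps$ and $N=10/m_0$, where $m_0=\eps^4/9$. Let $Z$ be the disjoint union of one copy of $\cP\ni(\Lambda,x)$ for each label. On $\cD=C_c^\infty(Z\times S^7\times S^3)$ put
\[
q_\mu=x_\mu+\lambda X_j(u_\mu),
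\]
where $u_\mu$ is the $\mu$-th row of $\Lambda$. Essential selfadjointness follows from Lemmas \ref{esa} and \ref{integral}. The left regular representation gives 2), and 3) is immediate.

As before, it is enough to prove 1) for a fibre vector $\psi$. Put $m=(\psi,\chi\psi)$. If $m\le m_0$, Lemma \ref{hemi} gives $d_\mu\ge(1-2\eps)|Du_\mu|$. We have $|Du_0|\ge\delta_0|\Lambda_{00}|\ge\delta_0$. Let $S$ be the matrix whose columns $s_i$ are the space parts of $u_1,u_2,u_3$. Then $|Du_i|\ge|\mathrm{diag}(\delta_1,\delta_2,\delta_3)s_i|$. Lorentz orthonormality gives $S^TS=1+vv^T\ge1$, with $v_i=\Lambda_{i0}$. So Lemma \ref{convex} i), iii) applies.

Now let $m>m_0$. For $\mu\neq\nu$ the Euclidean square of $u_\mu\wedge u_\nu$ is at least the modulus of its Minkowski square, which is $1$. Lemma \ref{area} thus gives $d_\mu d_\nu\ge(10/4)^2>6$ for all $\mu\ne\nu$. The first relation in \eqref{mink} follows from Lemma \ref{convex} iv). The second follows from $d_0^2A=\sum_{i<k}(d_0d_i)(d_0d_k)\ge108$.

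For 4), given a strict solution choose rational $\delta_\mu<d_\mu$ which still form a strict solution. Take $\eps$ small and multiply $\phi_\eps$ by a smooth function of $\Lambda$ concentrated near the identity. In the resulting vector $X_j(u_\mu)$ has uncertainty smaller than $d_\mu$, by Lemma \ref{trial}. Multiply further by a product of functions in $C_c^\infty(\bR)$ of the four $x_\mu$. The variances of $x_\mu$ and $\lambda X_j(u_\mu)$ then add, and the former can be chosen to give the total $\lambda^2d_\mu^2$.

The last assertion follows from \eqref{volume} with $h=0$, and from 4) with $d_1=d_2=d_3$ slightly above $\sqrt6$ and $d_0$ large.
\end{proof}

If exactness is not required, a much smaller model suffices. On $L^2(\cP\times S^3)$ put $q_\mu=x_\mu+10\lambda K(u_\mu)$. This is \eqref{block} with $D=0$, $\chi=1$ and $N=10$, restricted to functions of $\xi$. Here $m=1$ for every fibre vector, so the argument for $m>m_0$ proves 1), while 2) and 3) hold as before. The relations $[[K(u),K(v)],K(w)]=(u\cdot w)K(v)-(v\cdot w)K(u)$ of $\mathfrak{so}(4,1)$ give the closed commutation relations
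\[
[[q_\mu,q_\nu],q_\rho]=100\lambda^2\big(\Gamma_{\mu\rho}(q_\nu-x_\nu)-\Gamma_{\nu\rho}(q_\mu-x_\mu)\big),
\]
in which $x$ and $\Gamma=\Lambda\Lambda^T$ are central. In this representation they implement the STUR of \cite{TV1} in every Lorentz frame.

\section{Conclusions}

The full STUR of Tomassini and Viaggiu are realised by covariant selfadjoint coordinates on every non contracting flat Friedmann background, and by Poincar\'e covariant ones on Minkowski spacetime. The passage to the weaker relations \eqref{weak} is thus unnecessary. The minimal volume and the maximal Hubble rate hold in concrete models. By exactness, selfadjointness and covariance cannot force any further closed constraint on the data of states.

We make no claim of uniqueness. Like those of \cite{DFR,TV2}, our models are reducible and contain central variables, and the exact ones are tailored to the relations they realise. Selecting one of them by a dynamical principle, and defining quantum fields on it, are problems we have not addressed.

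\section*{Appendix}

Here we prove the facts about \eqref{block} used above. In Lemmas \ref{esa}--\ref{hemi} we allow an extra term and write
\[
X(u)=L(Du)+NBK(u)+f_u(\theta),
\]
where $f_u$ is a real smooth function on $\bT$ depending linearly on $u$. The estimates do not depend on $f_u$, which is why translations of the form \eqref{action} do no harm. The proofs also apply when $f_u=0$ and $\theta$ is dropped, or when in addition $D=0$, $\chi$ is constant and $z$ is dropped. We denote by $1_\Omega$ the indicator function of a set $\Omega$.

We use the following criterion \cite[Theorem VIII.10]{RS}. If a strongly continuous one parameter unitary group preserves a dense subspace and is strongly differentiable on it, then its generator is essentially selfadjoint on that subspace.

\begin{Lemma}\label{esa}
Each $X(u)$ is essentially selfadjoint on $C^\infty(F)$. If $\psi$ lies in the domain of $\overline{X(u)}$ for all $u$ in a basis of $\bR^n$, then it does so for every $u$, and $\overline{X(u)}\psi$ is linear in $u$.
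\end{Lemma}

\begin{proof}
The term $f_u$ is bounded and symmetric, so we may omit it in proving the first claim. On $e^{ik\theta}C^\infty(S^7\times S^{n-1})$ the operator then equals $-i(W+\frac12\mathrm{div}\,W)$, where $W=\cL_{Du}+N(\chi+k^2)\cK_u$. This is a smooth vector field on a compact manifold. Its flow acts unitarily on half densities and preserves the smooth ones, so the criterion applies. Summing over $k$ gives essential selfadjointness on a subspace of $C^\infty(F)$, hence on $C^\infty(F)$. The second claim follows from $\overline{X(u)}=X(u)^*$ and the linearity of $X(u)$ on $C^\infty(F)$.
\end{proof}

In the next two lemmas $\psi$ is a unit vector in this common domain, and $\Delta$ is the standard deviation in $\psi$.

\begin{Lemma}\label{area}
The number $m=\|B^{1/2}\psi\|^2=(\psi,\chi\psi)+\|\partial_\theta\psi\|^2$ is finite, and
\[
\Delta X(u)\,\Delta X(v)\ge\Big(\frac{Nm}4\Big)^2|u\wedge v|\qquad(u,v\in\bR^n).
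\]
\end{Lemma}

\begin{proof}
Let first $u,v$ be orthonormal, and fix $s>0$. Since $\sinh s\,\sinh(1/s)>1$, we have $\tanh^2s+\tanh^2(1/s)>1$. Choose positive $c_1<\tanh s$ and $c_2<\tanh(1/s)$ with $c_1^2+c_2^2\ge1$. The sets
\[
\Omega_1=\{|u\cdot\xi|\le c_1\},\qquad\Omega_2=\{|v\cdot\xi|\le c_2\}
\]
then cover $S^{n-1}$.

Let $g$ be smooth and non decreasing on $[-1,1]$, equal to $\mathrm{artanh}$ on $[-c_1,c_1]$, with $|g|\le s$. Regard it as the function $g(u\cdot\xi)$. Then
\[
i[X(u),g]=NB\,(\cK_ug),\qquad\cK_ug=\big(1-(u\cdot\xi)^2\big)g'(u\cdot\xi)\ge1_{\Omega_1}.
\]
The positive operator $B$ commutes with functions of $\xi$. So for smooth $\phi$ and real $y$,
\[
N\|B^{1/2}1_{\Omega_1}\phi\|^2\le(\phi,i[X(u)-y,g]\phi)\le2s\,\|(X(u)-y)\phi\|\,\|\phi\| .
\]
As $B^{1/2}1_{\Omega_1}$ is closed, the inequality between the outer terms extends to the domain of $\overline{X(u)}$. Taking for $y$ the mean of $X(u)$, we get $N\|B^{1/2}1_{\Omega_1}\psi\|^2\le2s\,\Delta X(u)$. The same argument applies to $v,\Omega_2,1/s$. Adding the two bounds,
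\[
Nm\le2s\,\Delta X(u)+2s^{-1}\Delta X(v).
\]
The infimum over $s$ gives the claim for orthonormal vectors.

In general $C(u)=(\Delta X(u))^2$ is a quadratic form, by Lemma \ref{esa}. Choose an orthonormal basis $u',v'$ which diagonalises it on a plane containing $u$ and $v$. Then
\[
C(u)C(v)\ge C(u)C(v)-C(u,v)^2=|u\wedge v|^2C(u')C(v'),
\]
and the first case applies to $u',v'$.
\end{proof}

\begin{Lemma}\label{hemi}
If $\chi=\chi_\eps$ and $(\psi,\chi\psi)\le\eps^4/9$, then $\Delta X(u)\ge(1-2\eps)|Du|$ for all $u$.
\end{Lemma}

\begin{proof}
We start with an inequality for a smooth function $f$ on a circle of length $2\pi$. Let $\Omega$ be a half circle. Let $\zeta$ equal $1$ outside $\Omega$ and fall linearly to $0$ over the two end arcs of $\Omega$ of length $\pi\eps/2$. Then $\zeta f$ is supported on an arc of length $\pi(1+\eps)$ and vanishes at its ends. Wirtinger's inequality gives $\|\zeta f\|\le(1+\eps)\|(\zeta f)'\|$. Together with $\|f\|\le\|\zeta f\|+\|1_\Omega f\|$ this yields
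\begin{equation}\label{wirt}
\|f\|\le(1+\eps)\|f'\|+\frac3\eps\|1_\Omega f\| .
\end{equation}

Put $w=Du$, which we may assume non zero. Every orbit of $\cL_w$ is a great circle and has a half contained in $\Sigma=\{z_0\le0\}$. Apply \eqref{wirt} to the orbit through $z$ and take the $L^2$ norm in $z$. Since the flow preserves the measure, every $f\in C^\infty(S^7)$ satisfies
\begin{equation}\label{wirt2}
\|f\|\le\frac{1+\eps}{|w|}\|\cL_wf\|+\frac3\eps\|1_\Sigma f\| .
\end{equation}

Now let $\phi\in C^\infty(F)$, and let $\varrho(z)$ be the integral of $|\phi|^2$ over $\theta$ and $\xi$. For real $g\in C^\infty(S^7)$ we have $i[X(u),g]=\cL_wg$. Integrating by parts,
\[
\Big|\int g\,\cL_w\varrho\Big|\le2\|(X(u)-y)\phi\|\Big(\int g^2\varrho\Big)^{1/2}.
\]
The choice $g=\cL_w\varrho/(\varrho+r)$, with $r>0$, gives $\|\cL_w\sqrt{\varrho+r}\|\le\|(X(u)-y)\phi\|$. Insert $f=\sqrt{\varrho+r}$ in \eqref{wirt2} and let $r\to0$:
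\[
\|\phi\|\le\frac{1+\eps}{|w|}\|(X(u)-y)\phi\|+\frac3\eps\|1_\Sigma\phi\| .
\]
This extends to the domain of the closure. For $\phi=\psi$ the last term is at most $\eps$. Hence $\Delta X(u)\ge|w|(1-\eps)/(1+\eps)\ge(1-2\eps)|w|$.
\end{proof}

\begin{Lemma}\label{trial}
There are smooth unit vectors $\phi_\eps$, depending only on $z$, such that the operators \eqref{block} with $\chi=\chi_\eps$ satisfy $\Delta X(u)=\|L(Du)\phi_\eps\|$ for every $N$. Moreover $\|L(w)\phi_\eps\|\to|w|$ as $\eps\to0$.
\end{Lemma}

\begin{proof}
Choose a smooth $g_\eps$ which vanishes on $(-\infty,\eps]$, with $0\le g_\eps'\le1$ and $g_\eps'=1$ on $[2\eps,\infty)$. Let $\phi_\eps$ be $g_\eps(z_0)$, normalised. Then $BK(u)\phi_\eps=0$, and $L(w)$ has mean zero because $\phi_\eps$ is real. By dominated convergence,
\[
\|L(w)\phi_\eps\|^2\to\frac{\int_{z_0>0}(J(w)z)_0^2}{\int_{z_0>0}z_0^2}.
\]
Both integrands are even in $z$, so we may integrate over the whole sphere. As $J(w)/|w|$ is orthogonal, the quotient is $|w|^2$.
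\end{proof}

\begin{Lemma}\label{circle}
Let $\psi\in L^2(F)$ be a unit vector with $\beta=\|\partial_\theta\psi\|^2<\infty$, and let $\rho$ be the density of $\theta$ with respect to $d\theta/2\pi$. Then
\[
|\rho-1|\le2\pi\sqrt\beta,\qquad\Delta(\cos\theta)\ge\frac1{144(1+\beta)} .
\]
\end{Lemma}

\begin{proof}
The function $\rho(\theta)=\|\psi(\theta)\|^2$ is absolutely continuous and equals $1$ somewhere. So $|\rho-1|\le\frac12\int_0^{2\pi}|\rho'|\,d\theta\le2\pi\sqrt\beta$, by the Schwarz inequality.

Put $\sigma=\Delta(\cos\theta)$. By Chebyshev's inequality, $\cos\theta$ lies in some interval of length $4\sigma$ with probability at least $3/4$. On $[0,\pi]$ we have $|\cos\theta-\cos\theta'|\ge2|\theta-\theta'|^2/\pi^2$, so the preimage of that interval in $\bT$ has normalised measure at most $\sqrt{2\sigma}$. Therefore
\[
\frac9{16}\le2\sigma(1+2\pi\sqrt\beta)^2\le2\sigma(1+4\pi^2)(1+\beta),
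\]
and $32(1+4\pi^2)/9<144$.
\end{proof}

\begin{Lemma}\label{integral}
Let $T_\zeta$, $\zeta\in Z$, be differential operators on $F$, essentially selfadjoint on $C^\infty(F)$, with coefficients smooth on $Z\times F$. Then the operator $T$ they define on $C_c^\infty(Z\times F)$ is essentially selfadjoint. If $\Psi$ is in the domain of $\overline T$, then for almost every $\zeta$ the vector $\Psi(\zeta)$ is in the domain of $\overline{T_\zeta}$ and $(\overline T\Psi)(\zeta)=\overline{T_\zeta}\Psi(\zeta)$.
\end{Lemma}

\begin{proof}
Let $\Psi$ be in the domain of $T^*$. Test it on products $g(\zeta)\phi$, with $g\in C_c^\infty(Z)$ and $\phi$ in a countable subset of $C^\infty(F)$ dense in the $C^\infty$ topology. Outside one null set we get $(\Psi(\zeta),T_\zeta\phi)=((T^*\Psi)(\zeta),\phi)$ for all these $\phi$, and hence for all smooth $\phi$. So $\Psi(\zeta)$ is in the domain of $T_\zeta^*=\overline{T_\zeta}$, and $(T^*\Psi)(\zeta)=\overline{T_\zeta}\Psi(\zeta)$. In particular $T^*\Psi=\pm i\Psi$ forces $\Psi=0$. Both claims follow.
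\end{proof}

\end{document}
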